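# Auslander–Reiten components of arbitrary acyclic quivers: shapes and exact numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bautista, Liu and Paquette showed that, for a connected infinite quiver that is locally finite and interval-finite, the regular Auslander–Reiten components of the category of finitely presented representations have four possible shapes. They also showed that there are infinitely many such components unless the quiver is of infinite Dynkin type. We remove both finiteness hypotheses and determine the exact number of components of each shape. The count is new even for locally finite quivers.

## 1. Introduction

Let k be any field and Q a quiver. Write rep⁺(Q) for the category of finitely presented representations of Q, and Γ for its Auslander–Reiten quiver, with partially defined translation τ.

For a nonempty interval J ⊆ ℤ, let W(J) be the translation quiver with vertices (i,j), where i ≤ j lie in J. Its arrows are (i,j)→(i,j+1) and (i,j)→(i+1,j), and τ(i,j) = (i−1,j−1), whenever these pairs are vertices. There are four shapes:

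- ℤA∞, if J = ℤ;
- ℕA∞, if J is bounded only below;
- ℕ⁻A∞, if J is bounded only above;
- a finite wing (possibly one vertex), if J is finite.

### Previous results

Reiten and Van den Bergh [RV] studied rep⁺(Q) for locally finite quivers without left infinite paths. Bautista, Liu and Paquette [BLP] treated connected infinite quivers that are *strongly locally finite*, meaning locally finite with finitely many paths between any two vertices. They proved the following.

- Every regular component has one of the four shapes (Theorem 4.14).
- There are infinitely many regular components unless Q is of infinite Dynkin type A∞, A∞^∞ or D∞ (Theorem 6.4). These three types are described completely in their Section 5.
- Outside the Dynkin types, one shape, determined by the infinite paths of Q, occurs infinitely often (Theorem 6.6).
- Certain sufficient conditions exclude the other shapes (Corollary 4.16 and Theorem 4.17).

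For the same quivers, Paquette [P1, P2] described the components of the category of all pointwise finite-dimensional representations. His count again distinguishes only between finitely and infinitely many components.

For interval-finite quivers that are not locally finite, the end terms of almost split sequences in that larger category are known over algebraically closed fields [P2], as are the injective objects of rep⁺(Q) [J]. I know of no shape theorem without local finiteness, and of no count by shape in general.

### New results

We assume only that Q is *acyclic*, that is, has no oriented cycle. It may be uncountable, have vertices of infinite degree, and have infinitely many arrows between two vertices.

This is exactly the condition for rep⁺(Q) to be Krull–Schmidt. Sufficiency is Lemma 1 below. Conversely, if x lies on an oriented cycle, then the projective P_x is indecomposable with non-local endomorphism ring.

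Call a representation **small** if it is finite-dimensional and supported on vertices of finite degree. Call a component of Γ **regular** if it contains no projective and no small injective. For strongly locally finite quivers this is the definition of [BLP].

**Theorem A.** *Let Q be a connected infinite acyclic quiver. Every regular component of Γ is trivially valued and isomorphic to some W(J).*

A **tail** of Q is a sequence of distinct vertices a₀, a₁, … such that each a_i with i ≥ 1 has degree 2 and neighbours a_{i−1}, a_{i+1}. We identify tails that differ in finitely many vertices. An arrow a_i→a_{i+1} is *outward*, and an arrow a_{i+1}→a_i is *inward*. Define the cardinals

- t_out = the number of tails with infinitely many outward arrows;
- t_in = the number of tails with infinitely many inward arrows;
- κ = max(|k|, |Q|), where |Q| is the number of vertices and arrows.

Consider two conditions.

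- **(L)** Q has a vertex of infinite degree or a left infinite path ⋯→•→•.
- **(R)** Q has a vertex of infinite degree or a right infinite path •→•→⋯.

**Theorem B.** *Let Q be a connected infinite acyclic quiver, not of infinite Dynkin type. The numbers of regular components of Γ of each shape are exactly as follows.*

| | ℤA∞ | ℕA∞ | ℕ⁻A∞ | finite wings |
|---|---|---|---|---|
| neither (L) nor (R) | κ | 0 | 0 | 0 |
| (L) only | t_out | κ | 0 | 0 |
| (R) only | t_in | 0 | κ | 0 |
| (L) and (R) | 0 | t_in | t_out | κ |

The components counted by t_out and t_in are constructed explicitly in Section 6. Finite wings are counted together, not by size.

For quivers as in Theorem B, the table has these immediate consequences.

1. A component ℤA∞ and a finite regular component never coexist.
2. All regular components have shape ℕ⁻A∞ if and only if (R) holds, (L) fails, and every tail is eventually a right infinite path. The dual statement holds for ℕA∞. This replaces the sufficient conditions of [BLP, 4.17] by necessary and sufficient ones.
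3. If Q has no tails, then exactly one of the four shapes occurs. This covers every orientation of a regular tree of degree at least 3.
4. Attach a right infinite paths and b left infinite paths to a Kronecker quiver, for arbitrary cardinals a, b ≥ 1. The infinite regular components are then exactly a copies of ℕ⁻A∞ and b copies of ℕA∞.

For Theorem A we embed finite parts of a regular component into regular components of finite wild quivers. Reduction to finite subquivers, and modification of a quiver away from a given support, already appear in [BLP]. For Theorem B we sum the dimension vectors along a τ-orbit that moves off to infinity. The sum is a subadditive function in the sense of [HPR], and this forces the orbit into a tail.

## 2. Classical facts

Subquivers need not be full. For a finite acyclic quiver Σ, let rep Σ be the category of finite-dimensional representations and τ_Σ its Auslander–Reiten translation. *Rigid* means having no non-split self-extension.

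We use the standard theory of [ARS] freely, in particular the following.

- Irreducible maps are monic or epic.
- If 0→P₁→P₀→M→0 is a projective resolution, then τ_ΣM is the kernel of νP₁→νP₀, where ν is the Nakayama functor.
- Rigidity is constant along τ_Σ-orbits. So non-rigid indecomposables are regular.
- Ext¹(P,R) = 0 = Ext¹(R,I) for P preprojective, R regular and I preinjective.

We also need two theorems.

**(F1)** [R] If Σ is finite, connected and wild, every regular component is a trivially valued ℤA∞. Its vertices can be labelled D[i,j], i ≤ j, so that the almost split sequences are

0 → D[i,j] → D[i,j+1] ⊕ D[i+1,j] → D[i+1,j+1] → 0,

where D[i+1,i] = 0. The maps D[i,j]→D[i,j+1] are monic with cokernel D[j+1,j+1].

**(F2)** [DR] An acyclic Euclidean quiver has max(|k|, ℵ₀) non-isomorphic non-rigid indecomposables. Its homogeneous tubes are indexed by all but finitely many closed points of the projective line.

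Let ⟨ , ⟩ be the Euler form. For M indecomposable and non-projective we have ⟨M,N⟩ = −⟨N,τ_ΣM⟩. Take N simple. It follows that the dimension vectors u_n of consecutive nonzero translates τ_ΣⁿM satisfy

$$u_n(v)+u_{n+1}(v)=\sum_{w\to v}u_n(w)+\sum_{v\to w}u_{n+1}(w). \tag{1}$$

The sums run over arrows. Nonnegative solutions of (1), on any quiver, have three immediate properties. The first two should be compared with [BLP, 2.11].

- **(W1)** If v→w and u_n(v) > 0 = u_n(w), then u_{n+1}(w) > 0.
- **(W2)** If v→w and u_{n+1}(w) > 0 = u_{n+1}(v), then u_n(v) > 0.
- **(W3)** If u_n(v) = 0 for all large n, the same holds at each neighbour of v. If the quiver is connected, it therefore holds at each vertex.

## 3. Finite models

Let Σ be a finite subquiver of an acyclic quiver Ω. Restriction to Σ has a left adjoint F = F_Σ^Ω, called *induction*. It sends the projective at x to the projective at x. Explicitly,

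$$(FM)(y)=\bigoplus_p M(s(p)). \tag{2}$$

Here p runs over the paths from a vertex s(p) of Σ to y that are trivial or whose first arrow is not in Σ. An arrow α acts on the summand indexed by p as M(α) if p is trivial and α lies in Σ. Otherwise it maps that summand identically to the summand indexed by αp.

**Lemma 1.**

(a) *F is exact and faithful, and FM ≅ FN implies M ≅ N. If Ff is a section, a retraction or irreducible, then so is f. If Fη is an almost split sequence, then so is η.*

(b) *If M is indecomposable, then End(FM) = End(M). If M is also non-projective, then Hom(FM,FN) = Hom(M,N) for all N.*

(c) *Every finite diagram in rep⁺(Ω) is induced from a finite subquiver. The category rep⁺(Ω) is abelian and Krull–Schmidt.*

*Proof.* (a) Exactness and faithfulness follow from (2). Killing the vertices and arrows outside Σ gives a retraction kΩ→kΣ. Extension of scalars along it is a right exact functor π_Σ: rep⁺(Ω)→rep Σ with π_ΣF ≅ id. Applying π_Σ proves the claims about isomorphisms, sections and retractions.

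If Ff is irreducible and f = gh, then Fh is a section or Fg is a retraction. So the same holds for h or g.

If Fη is almost split, then η is exact and non-split, with indecomposable end terms. A non-retraction g into its last term induces a non-retraction Fg. This lifts to the middle term of Fη, and applying π_Σ lifts g.

(b) Split each nontrivial path in (2) after its last arrow outside Σ. This shows that (FN)|_Σ = N ⊕ P, where P is a possibly infinite direct sum of indecomposable projectives. If M is indecomposable and non-projective, then Hom(M,P) = 0, and adjunction gives the claim. For an indecomposable projective, both endomorphism rings equal k, since Ω is acyclic.

(c) Choose projective presentations of the objects and lift the morphisms to them. Only finitely many paths occur in the resulting matrices. The last assertion now follows from (a) and (b). ∎

Thus an object N of rep⁺(Q) has, for all sufficiently large finite Σ ⊆ Q, a *model* N_Σ in rep Σ with FN_Σ ≅ N. The model is unique up to isomorphism.

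By Lemma 1, N is rigid if and only if N_Σ is rigid for all large Σ. Since almost split sequences have almost split models, **rigidity is constant along τ-orbits of Γ**.

If Ω is finite, restriction also has an exact right adjoint G = G_Σ^Ω, given by the dual of (2). For a projective P there are natural isomorphisms

Hom(−,νFP) ≅ D Hom(P,(−)|_Σ) ≅ Hom(−,GνP),

where D is the k-dual. Taking kernels gives

$$\tau_\Omega FM\cong G\tau_\Sigma M. \tag{3}$$

A vertex of Σ is **interior** (in Ω) if all arrows of Ω incident with it lie in Σ. A representation is **Σ-interior** if it is supported on interior vertices.

If X is Σ-interior, then FX is the extension of X by zero, and so is GX. We denote it again by X. Every Σ-morphism N|_Σ→X extends by zero to an Ω-morphism N→X. Together with Lemma 1(a), this shows that X is injective in rep Σ if and only if it is injective in rep⁺(Ω).

A representation of Q is small exactly when it is Σ-interior in Q for all large finite Σ. In particular, small representations are finitely presented. They are closed under subobjects, quotients and extensions.

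**Lemma 2.** *Let X be Σ-interior, indecomposable and non-injective. Then F sends the almost split sequence of rep Σ starting at X to an almost split sequence of rep⁺(Ω).*

*Proof.* Let u: X→E be the first map of the sequence. The induced sequence is non-split, and its end terms have local endomorphism rings. By [AR, 2.14], it suffices to show that every non-section g: X→N in rep⁺(Ω) factors through Fu.

The restriction g|_Σ is not a section, since a retraction would extend to Ω. By Lemma 1(c) and the proof of Lemma 1(b), N|_Σ is a direct sum of finite-dimensional representations. So g|_Σ lands in a finite-dimensional summand, and hence factors through u. By adjunction, g factors through Fu. ∎

The next lemma replaces the finiteness hypotheses of [BLP].

**Lemma 3.** *Every finite Σ ⊆ Q lies in a finite Ω ⊆ Q with the following property. For all Z, X in rep Σ, the image of any morphism G_Σ^Ω Z → F_Σ^Ω X is Ω-interior in Q.*

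*Proof.* Call a vertex *plain* if it is not in Σ and has exactly one incoming and one outgoing arrow in Q.

Consider each arrow α outside Σ that starts at a vertex of Σ of finite degree. There are finitely many of these. Follow α, and continue along the unique outgoing arrow as long as the vertex reached is plain. If this process stops, call the resulting path p_α.

Let Ω contain Σ and all the paths p_α. In addition, at each vertex of Σ and each endpoint of a path p_α, let Ω contain

- all incident arrows, if the vertex has finite degree;
- at least three incident arrows outside Σ, otherwise.

Let U be the image of a morphism GZ→FX. For a vertex v of Ω consider the maps

$$\bigoplus_{\alpha:\,w\to v}U(w)\longrightarrow U(v),\qquad U(v)\longrightarrow\bigoplus_{\alpha:\,v\to w}U(w),$$

where α runs over arrows of Ω outside Σ. By (2), the first map is injective for FX, and hence for its subobject U. Dually, the second is surjective for GZ, and hence for its quotient U.

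It follows that every arrow of Ω outside Σ acts bijectively on U. Comparing dimensions, at most one such arrow starts, and at most one ends, at each vertex of supp U. By the choice of Ω, every vertex of Σ in supp U therefore has finite degree and is an interior vertex of Ω.

Now let w ∈ supp U lie outside Σ. Since (FX)(w) ≠ 0, there is a path w₀→w₁→⋯→w_r = w in Ω with only w₀ in Σ. Its arrows act bijectively on U, so all w_i lie in supp U.

For i ≥ 1 we have (GZ)(w_i) ≠ 0, so some path in Ω leads from w_i to Σ. Hence w_i has exactly one incoming and one outgoing arrow in Ω.

Suppose some w_i with i ≥ 1 is not plain. The first such vertex is the endpoint of p_α, where α is the arrow w₀→w₁. It has degree 2 in Ω, so by construction all its arrows lie in Ω. Then it is plain, a contradiction. Thus w is plain and is an interior vertex of Ω. ∎

## 4. Almost split sequences and non-regular components

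From now on Q is connected, infinite and acyclic. "Predecessor" and "successor" in Γ mean immediate ones. The following extends [BLP, 3.2 and 3.6].

**Proposition 4.** *Let X and Y be indecomposable in rep⁺(Q).*

(a) *τ⁻X is defined if and only if X is small and non-injective.*

(b) *If X→Y is an arrow of Γ and Y is not projective, then X is small or τY is defined.*

*Proof.* (a) Sufficiency is Lemma 2. Conversely, let X = τY. Take a model of the almost split sequence over some Σ, and choose Ω as in Lemma 3. By Lemma 1(a) and (3),

F_Σ^Ω X_Σ ≅ τ_Ω Y_Ω ≅ G_Σ^Ω τ_Σ Y_Σ.

By Lemma 3 this representation is Ω-interior. So X is small.

(b) Take a model of an irreducible map X→Y over some Σ, and choose Ω as in Lemma 3. The map X_Ω→Y_Ω is irreducible. So there is an irreducible map

G_Σ^Ω τ_ΣY_Σ ≅ τ_ΩY_Ω → X_Ω = F_Σ^Ω X_Σ.

Its image is Ω-interior. If the map is epic, then X is small. If it is monic, then τ_ΩY_Ω is Ω-interior, and τY is defined by Lemma 2. ∎

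By Lemmas 1 and 2, a sequence of small representations is almost split if and only if it is almost split over all large finite Σ. This has two consequences.

- Equation (1) holds at every vertex of Q for consecutive small translates.
- The k-dual of an almost split sequence of small representations is almost split over Q^op.

**Proposition 5.** *Let 𝒫 consist of all defined τ⁻ⁿP_x, and let ℐ consist of all defined τⁿI with I a small indecomposable injective (n ≥ 0). Then 𝒫 ∪ ℐ is the union of the non-regular components.*

*Proof.* It suffices to show that 𝒫 and ℐ are closed under neighbours. Passing to models gives two facts. The predecessors of P_x are projective subobjects of P_x. The successors of a small injective are small injectives.

Let X→Y be an arrow with X ∈ 𝒫 and Y non-projective. We claim that τY is defined. By Proposition 4(b) we may assume X is small. For large Σ, the representation τ_ΣY_Σ is a predecessor of X in rep Σ. So it is a summand of rad X, or of the middle term of the almost split sequence from τX to X. In either case it is Σ-interior, and Lemma 2 proves the claim.

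We now show by induction on n that the neighbours of X = τ⁻ⁿP_x lie in 𝒫. Its predecessors are projective if n = 0, and are successors of τX if n > 0. A successor Y is projective, or else τY is a predecessor of X. In both cases Y ∈ 𝒫.

Next let Y = τⁿI, which is small. Each predecessor X of Y is small. This is clear if Y is projective. Otherwise, by Proposition 4, X is small or is a summand of an extension of Y by the small representation τY.

Use induction on n again. The successors of Y are small injectives if n = 0, and are predecessors of τⁿ⁻¹I if n > 0. A predecessor X is a small injective, or else τ⁻X is a successor of Y. In both cases X ∈ ℐ. ∎

In particular, all representations in non-regular components are rigid.

## 5. Proof of Theorem A

Let Σ ⊆ Q be finite and connected. The set ∂Σ of its non-interior vertices is nonempty, because Q is connected and infinite.

Form a new quiver Σ⁺ from Σ and two disjoint Kronecker quivers K⁺ and K⁻. For each b ∈ ∂Σ, add an arrow from b to a fixed vertex of K⁺, and an arrow from a fixed vertex of K⁻ to b. Then Σ⁺ is finite, connected, acyclic and wild.

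The interior vertices of Σ in Σ⁺ are the same as in Q. So Lemma 2 gives the following transfer principle.

**(T)** *The almost split sequences over Σ⁺ and over Q starting at a Σ-interior non-injective indecomposable are induced from the same sequence over Σ.*

**Lemma 6.** *If X is Σ-interior and lies in a regular component C of Γ, then X is regular over Σ⁺.*

*Proof.* Put X_n = τ_ΣⁿX. As long as X₀, …, X_n are interior, they lie in C by Lemma 2. They are then non-projective, so X_{n+1} ≠ 0.

If all X_n were interior, they would all vanish on ∂Σ. By (W3) they would vanish on the finite quiver Σ for large n, a contradiction. So let n be least with X_n not interior.

By (3), N = G_Σ^{Σ⁺}X_n is the n-th translate of X over Σ⁺. It is nonzero somewhere on ∂Σ. It vanishes on K⁺, since no path leads from K⁺ to Σ.

Let R be an indecomposable of dimension vector (1,1) on K⁺. It is non-rigid, hence regular over Σ⁺. We have

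⟨N,R⟩ = −∑_{b∈∂Σ} dim N(b) < 0.

So Ext¹(N,R) ≠ 0. Hence N is not preprojective, and neither is X.

The dual argument uses K⁻ and the absence of small injectives in C. It shows that X is not preinjective. ∎

Let C be a regular component of Γ. If it has no arrow, it is W({0}). Otherwise it contains a small representation X, by Proposition 4(b).

**Step 1: finding the mouth.** Choose a finite connected Σ for which X is interior. By Lemma 6 and (F1), there is a chain of irreducible monomorphisms S→⋯→X over Σ⁺ with S of the form D[i,i]. All terms of the chain are interior. By (T), S lies in C, and the almost split sequence starting at S has indecomposable middle term.

Let J be the interval of integers i for which S_i = τ⁻ⁱS is defined. Put J° = {i ∈ J : i+1 ∈ J}. By Proposition 4(a), S_i is small exactly when i ∈ J°.

**Step 2: constructing W(J).** Let [a,b] ⊆ J° be a finite interval containing 0. Choose a finite connected Σ for which S_a, …, S_b are interior. By Lemma 6 and (T), they lie on the mouth of a regular component over Σ⁺. Label it so that S_i = D[i,i] for a ≤ i ≤ b.

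For a ≤ i ≤ j ≤ b, the representation D[i,j] is filtered by S_i, …, S_j, so it is interior. Thus (T) applies to the sequence starting at D[i,j].

Every D[i,j] with a ≤ i ≤ j ≤ b+1 occurs in one of these sequences. It is therefore induced from a unique representation of Σ. Let S[i,j] be the induction of that representation to Q.

By Lemma 1, the S[i,j] are pairwise non-isomorphic indecomposables. By (T), we have almost split sequences

$$0\to S[i,j]\to S[i,j+1]\oplus S[i+1,j]\to S[i+1,j+1]\to0 \tag{4}$$

for a ≤ i ≤ j ≤ b.

By induction on j−i, these sequences determine S[i,j] from the S[i,i] = S_i. So the construction does not depend on a, b or Σ. We obtain S[i,j] for all i ≤ j in J, and (4) holds whenever j ∈ J°.

The epimorphism D[i,j]→D[j,j] is induced from Σ by Lemma 1(b). So S[i,j] has S_j as a quotient. Hence S[i,j] is small exactly when j ∈ J°.

**Step 3: the left boundary.** If i−1 ∈ J, then (4) gives τS[i,j] and all predecessors of S[i,j].

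Suppose J has a least element a. Let Z be small, and suppose Z is either τS[a,j] or a predecessor of S[a,j]. Choose the data in Step 2 so that j ≤ b+1 and Z is also interior. Apply (T) to the sequence starting at Z. In the first case Z = D[a−1,j−1]. In the second case Z = D[a−1,j] or Z = D[a,j−1].

If the first index is a−1, then the subobject D[a−1,a−1] of Z is interior. By (T), τS_a is then defined, contrary to the choice of a.

By Proposition 4(a), τS[a,j] is therefore undefined. By Proposition 4(b), every predecessor of S[a,j] is small, and so equals S[a,j−1].

**Step 4: the right boundary.** If j ∈ J°, then (4) gives τ⁻S[i,j] and all successors of S[i,j].

Otherwise S[i,j] is not small, so τ⁻S[i,j] is undefined. For an arrow S[i,j]→Y, Proposition 4 shows that τY is defined and is a small predecessor of S[i,j]. By Step 3, τY = S[i,j−1]. So Y = S[i+1,j].

This proves C ≅ W(J).

Finally, each arrow of C occurs with multiplicity one in a sequence (4). The residue division algebras of its two ends have the same k-dimension, by Lemma 1(b) and (F1). So its valuation is trivial. ∎

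We call j−i+1 the *quasi-length* of S[i,j]. The vertices of C of a given quasi-length form one τ-orbit.

## 6. Orbits that escape to infinity

From now on Q is not of infinite Dynkin type.

Call a small indecomposable X **τ-escaping** if τⁿX is defined for all n ≥ 0 and each vertex of Q lies in only finitely many of the supports of these representations. Define **τ⁻-escaping** dually. A component is called τ-escaping or τ⁻-escaping if it contains such a representation.

We write ∑_{w∼v} for a sum over the edges at v. We need the following known fact [HPR], whose short proof we recall.

**Lemma 7.** *Let Δ be an infinite connected graph without loops. Suppose U is a nonzero function from its vertices to [0,∞) with 2U(v) ≥ ∑_{w∼v}U(w) for all v. Then Δ is A∞, A∞^∞ or D∞.*

*Proof.* By connectedness, U is positive everywhere. Suppose Δ contains a Euclidean subgraph E, with positive null root δ. Then

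$$\sum_{v\in E}\delta(v)\Big(2U(v)-\sum_{w\sim v\text{ in }E}U(w)\Big)=0.$$

Each bracket is nonnegative. At least one is positive, because some edge outside E meets E. This is a contradiction.

The infinite connected graphs with no Euclidean subgraph are exactly the three listed. ∎

**Proposition 8.**

(a) *The τ-escaping components correspond bijectively to the tails with infinitely many outward arrows.*

(b) *The τ⁻-escaping components correspond bijectively to the tails with infinitely many inward arrows.*

(c) *All these components are regular and consist of rigid representations. No component is of both kinds.*

*Proof.* **Step 1: construction.** Let a₀, a₁, … be a tail with infinitely many outward arrows. List the outward arrows a_i→a_{i+1} with i ≥ 1 in order, as α₁, α₂, ….

For j ≤ l, let T[j,l] be the interval representation, with spaces k and identity maps, running from the target of α_j to the source of α_{l+1}. Put T[j+1,j] = 0. There are evident non-split exact sequences

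$$0\to T[j+1,l+1]\to T[j,l+1]\oplus T[j+1,l]\to T[j,l]\to0. \tag{5}$$

Work over a long finite segment Σ of the tail. If α_{j+1} is the arrow v→w, then T[j,j] is the cokernel of the corresponding map P_w→P_v. Applying ν gives τ_ΣT[j,j] = T[j+1,j+1].

The Coxeter transformation is linear, and indecomposables in type A are determined by their dimension vectors. Hence τ_ΣT[j,l] = T[j+1,l+1]. Since End T[j,l] = k, the non-split sequence (5) is almost split over Σ. By Lemma 2 it is almost split over Q.

Thus the T[j,l] are τ-escaping and lie in a single component.

**Step 2: every escaping orbit enters a tail.** Let X be τ-escaping. Let u_n be the dimension vector of τⁿX, and put

U(v) = ∑_{n≥0} u_n(v).

This is finite for each v. Summing (1) over n ≥ 0 gives

$$2U(v)=u_0(v)+\sum_{w\to v}U(w)+\sum_{v\to w}\big(U(w)-u_0(w)\big). \tag{6}$$

Let B = supp X. All terms on the right of (6) are nonnegative. So U satisfies the inequality of Lemma 7 on the full subquiver Q∖B.

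Since X is small, only finitely many arrows meet B. So Q∖B has finitely many connected components. By Lemma 7, each one on which U is nonzero is finite or of infinite Dynkin type.

Therefore supp U lies in the union of a finite set and finitely many tails of Q. After shortening the tails, we may assume they are pairwise disjoint and non-adjacent.

For large n, the support of τⁿX avoids the finite set. It is connected, so it lies in one tail. Since Ext¹(τⁿX,τⁿ⁺¹X) ≠ 0, consecutive supports meet or are adjacent. So this tail a₀, a₁, … does not depend on n.

Hence, for all large n, τⁿX is the interval representation on a_{p_n}, …, a_{q_n}, where 2 ≤ p_n ≤ q_n and p_n→∞.

**Step 3: identifying the orbit.** Suppose that, for some such n, the arrow between a_{p_n−1} and a_{p_n} is inward. Then p_{n+1} < p_n by (W1). By (W2), the arrow between a_{p_{n+1}−1} and a_{p_{n+1}} is again inward. So p_n decreases forever, which is impossible.

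That arrow is therefore outward for all large n. In particular, the tail has infinitely many outward arrows.

Choose a large n with q_{n+1} > q_n. By (W2), the arrow between a_{q_{n+1}} and a_{q_{n+1}+1} is outward. Thus τⁿ⁺¹X is one of the T[j,l]. So every τ-escaping component arises from Step 1.

**Step 4: regularity and rigidity.** No small injective is τ-escaping. Indeed, the dimension vector u₀ of an injective satisfies u₀(v) ≥ ∑_{v→w}u₀(w). Then (6) gives the inequality of Lemma 7 on all of Q, although Q is not of infinite Dynkin type.

Hence T[j,l] is not in ℐ. It is not in 𝒫 either, since all its τ-translates are defined. By Proposition 5, its component is regular.

Comparing (5) with (4) shows that T[j,l] has quasi-length l−j+1. So every τ-orbit of the component contains an interval representation on the tail. These are rigid, so the whole component consists of rigid representations.

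**Step 5: distinct tails.** Suppose two tails give the same component, with representations T[j,l] and T′[j,l]. The vertices of quasi-length 1 form one orbit. So there is an integer c with T′[j,j] = T[j+c,j+c] for all large j. The two tails therefore coincide. This proves (a).

Steps 1–3 and the first paragraph of Step 4 involve only small representations. They can therefore be dualised through Q^op. The remaining arguments then apply with 𝒫 and ℐ interchanged. This gives (b) and the first part of (c).

**Step 6: no component is of both kinds.** Otherwise its orbit of quasi-length 1 is indexed by ℤ, and each vertex of Q lies in only finitely many of its supports. Summing (1) over all n ∈ ℤ gives a nonzero function U with 2U(v) = ∑_{w∼v}U(w) on all of Q. This contradicts Lemma 7. ∎

## 7. Proof of Theorem B

**Lemma 9.** *Let C ≅ W(J) be a regular component.*

(a) *J is unbounded below if and only if (L) fails or C is τ-escaping.*

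(b) *J is unbounded above if and only if (R) fails or C is τ⁻-escaping.*

*Proof.* (a) If C is τ-escaping, then J is clearly unbounded below.

Suppose (L) fails. By König's lemma, only finitely many paths end at any given vertex. Let Y ∈ C have a model over Σ. Choose a finite Ω ⊇ Σ containing all arrows at all vertices from which Σ can be reached. By (3), τ_ΩY_Ω is Ω-interior. So τY is defined by Lemma 2, and J is unbounded below.

Conversely, suppose (L) holds and J is unbounded below. Take a small X ∈ C, and let u_n be the dimension vector of τⁿX. By (W3), it suffices to find one vertex at which u_n eventually vanishes.

A vertex of infinite degree will do, since all τⁿX are small. Otherwise take a path ⋯→b₂→b₁→b₀. Let m_n be the largest i with u_n(b_i) > 0, when there is one. By (W2), if m_{n+1} exists, then m_n exists and m_n > m_{n+1}. So m_n exists for only finitely many n, and b₀ is the required vertex.

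(b) If (R) fails, König's lemma shows that every P_x is small. Then every finitely presented representation is small, and τ⁻ is defined throughout C. The rest is dual to (a). ∎

Call a regular component *ordinary* if it is neither τ-escaping nor τ⁻-escaping. Proposition 8 and Lemma 9 divide the regular components into three disjoint classes.

- There are t_out components that are τ-escaping. For these, J is unbounded below, and is bounded above exactly when (R) holds.
- There are t_in components that are τ⁻-escaping. For these, J is unbounded above, and is bounded below exactly when (L) holds.
- For ordinary components, J is bounded below exactly when (L) holds, and is bounded above exactly when (R) holds.

There are at most κ finite presentations, and hence at most κ components in all. The table in Theorem B therefore follows from the next lemma.

**Lemma 10.** *There are at least κ ordinary components.*

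*Proof.* By Propositions 5 and 8, every non-rigid indecomposable lies in an ordinary component. We first find κ of these.

As Q is not of infinite Dynkin type, it contains a Euclidean subquiver E. By (F2) and Lemma 1, induction from E gives max(|k|, ℵ₀) non-isomorphic non-rigid indecomposables. This suffices if Q is countable.

If Q is uncountable, choose a maximal family ℰ of pairwise arrow-disjoint Euclidean subquivers. Delete their arrows. The remaining graph has no Euclidean subgraph, so its connected components are countable. Each of them contains a vertex of a member of ℰ, because Q is connected. Hence |ℰ| = |Q|.

For each E′ ∈ ℰ, choose a non-rigid indecomposable of E′, and let N_{E′} be its induction to Q. Then π_{E′}N_{E′} is non-projective. For any other E″ ∈ ℰ, the functor π_{E″} kills all nontrivial paths of E′. So π_{E″}N_{E′} is presented by a matrix of scalar multiples of identities, and is projective. The N_{E′} are thus pairwise non-isomorphic.

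So there are κ non-rigid indecomposables in all cases. Regular components are countable by Theorem A, which proves the lemma when κ > ℵ₀.

Let κ = ℵ₀. If both (L) and (R) hold, then ordinary components are finite, and we are again done.

Otherwise König's lemma shows that Q is strongly locally finite. In that case [BLP, Lemma 6.2] says that a regular component contains only finitely many representations supported on a given finite set of vertices. Extend the infinitely many non-rigid indecomposables of E by zero. They are small, indecomposable and non-rigid, so they occupy infinitely many ordinary components. ∎

This completes the proof of Theorem B.
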